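\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend, noline, ruled, linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetKwComment{Comment}{$\triangleright$\ }{}
\SetArgSty{textnormal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bigo}{\mathcal{O}}

\title{\bf Searching in Graphs with Errors by Cancelling Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is hidden in an edge-weighted graph on $n$ vertices. A query to a vertex either confirms it as the target or reveals the first edge of a shortest path to the target, and some replies are false. Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf [SOSA 2019] showed that $\frac{\log_2 n}{1-H(r)}$ queries suffice when an adversary falsifies at most a fraction $r<1/2$ of the replies, and deduced a bound for independent noise. Their proof and its later simplifications amortize over the periods in which one vertex carries most of a weight function.

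We give a proof with no heavy vertices and no such periods. A counter cancels each confirmation against a later denial of the same vertex, and only the uncancelled denials change the weights. The analysis is a single count of lies. For independent noise with error probability $p<1/2$ and failure probability $\delta$, we get the explicit bound $(\sqrt{\log_2 n}+\sqrt{\log_2\delta^{-1}})^2/(1-H(p))$. It implies both the original bound and its improvement by Dereniowski, \L{}ukasiewicz and Uzna\'nski [STACS 2025].
\end{abstract}

\section{Introduction}

We study a game between two players who both know a connected graph $G=(V,E)$ with $n$ vertices and positive edge lengths.
\begin{quote}
The \emph{Responder} hides a \emph{target} $v^*\in V$. The \emph{Questioner} then names one vertex $q$ per round. The reply is either a \emph{yes-answer}, which claims that $q=v^*$, or a \emph{no-answer}, which is a neighbor of $q$ claimed to be the next vertex on some shortest path from $q$ to $v^*$. A reply whose claim is false is a \emph{lie}. The Questioner wants to determine $v^*$ in few rounds.
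\end{quote}
Two restrictions on the lies concern us. In the \emph{linearly bounded} model with rate $r$, a game of $T$ rounds contains at most $rT$ lies. In the \emph{probabilistic} model, each reply is a lie with probability $p$, independently of the other rounds. In both, the parameter is known and the Responder chooses the content of the replies adversarially. The game models interactive learning of rankings, clusterings and classifiers from unreliable feedback~\cite{EK17}.

All logarithms written $\log$ are binary, and $H(x)=-x\log x-(1-x)\log(1-x)$. Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW19} solved the linearly bounded model with $\log n/(1-H(r))$ queries. From this they derived that, in the probabilistic model,
\begin{equation}\label{eq:old}
\frac{1}{1-H(p)}\left(\log n+\bigo\Big(\sqrt{\log n\log\delta^{-1}}\cdot\log\frac{\log n}{\log\delta^{-1}}\Big)+\bigo(\log\delta^{-1})\right)
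\end{equation}
queries find the target with probability at least $1-\delta$. Dereniowski, \L{}ukasiewicz and Uzna\'nski~\cite{DLU25} later simplified the analysis and removed the factor $\log\frac{\log n}{\log\delta^{-1}}$. Theirs is the simplest earlier proof that we know.

\subsection{Our Contribution --- Query Complexity}

We give short, self-contained proofs of the following two theorems. The first is Theorem~1.1 of~\cite{DTUW19}, and the second strengthens Theorem~1.2 there.

\begin{theorem}\label{th:linear}
For $0\le r<1/2$, at most $\frac{\log n}{1-H(r)}$ queries suffice to find the target in the linearly bounded model with rate $r$.
\end{theorem}

\begin{theorem}\label{th:prob}
For $0\le p<1/2$ and $0<\delta<1$, there is a strategy for the probabilistic model that always asks at most
\[
\frac{\big(\sqrt{\log n}+\sqrt{\log\delta^{-1}}\big)^2}{1-H(p)}
\]
queries and returns the target with probability at least $1-\delta$.
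\end{theorem}

\paragraph{Comparison with \cite{DTUW19,DLU25}.}
The numerator equals $\log n+2\sqrt{\log n\log\delta^{-1}}+\log\delta^{-1}$, which is the bound of~\cite{DLU25} with explicit constants. It also gives~\eqref{eq:old}. Indeed, if $\log n\ge 2\log\delta^{-1}$, then the extra factor in~\eqref{eq:old} is at least $1$, and otherwise our middle term is $\bigo(\log\delta^{-1})$.

\subsection{Our Contribution --- Simplified Algorithmic Techniques}

The known strategies keep a weight on each vertex, query a weighted median, and scale down the vertices that contradict the reply. A no-answer always reduces the total weight by the required factor. A yes-answer may not, namely when the queried vertex is \emph{heavy}, that is, holds more than half of the weight. This is the difficulty of the problem.

In~\cite{DTUW19} it is overcome by cutting the game into maximal intervals with a heavy vertex. The replies in each interval are permuted so that yes-answers are paired with no-answers, the permuted run is checked to still query medians, and a final interval that never closes is treated separately. The proof in~\cite{DLU25} measures progress by the weight outside the heaviest vertex. It has one lemma for rounds with no heavy vertex, one for closed intervals, one for the last interval, and a fourth that combines them.

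We let the strategy do the pairing, without looking at the weights. A yes-answer is only counted. A later no-answer about the same vertex cancels it, and both are discarded: one of the two is a lie, whichever vertex is the target. A no-answer with nothing to cancel triggers the usual update. Thus the weights never see a yes-answer, and the difficult case does not occur. The proof uses only the halving property of medians and one count of lies.

\subsection{Related Work}

Vertex queries were introduced for trees by Onak and Parys~\cite{OP06}. Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS16} extended them to general graphs and noisy replies, and Lemma~\ref{lem:median} below is theirs. Weighting candidates by their lie counts goes back to Berlekamp~\cite{Ber68} and Rivest et al.~\cite{RMK80}; see the survey~\cite{Pel02}. We take from~\cite{DTUW19} the form of the weights, the observation that a yes--no pair pays for two rounds, the choice of parameters in Section~\ref{sec:linear}, and the plan of reducing random noise to linearly bounded lies. A variant of their interval analysis for approximate medians appears in~\cite{DLU21}.

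The counter is also an old device. It is the one in the majority vote algorithm of Boyer and Moore~\cite{BM91}. In noisy search it appears as the chains attached to the leaves in the random walk of Feige et al.~\cite{FRPU94}, which Emamjomeh-Zadeh and Kempe~\cite{EK18} adapted to vertex queries in trees. There an uncancelled no-answer moves the walk along one edge. Here it causes a weight update and a jump to a new median. Our contribution is this combination, and the observation that it attains the exact bound of~\cite{DTUW19} with no amortized analysis of the weights.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$, since otherwise no query is needed. Let $\omega(q,u)>0$ be the length of the edge $\{q,u\}$, and let $d$ be the shortest-path distance. The vertices \emph{compatible} with a no-answer $u$ to the query $q$ are those in
\[
N(q,u)=\{v\in V : d(q,v)=\omega(q,u)+d(u,v)\}.
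\]
Note that $q\notin N(q,u)$. The only vertex compatible with a yes-answer is $q$. A reply is a lie exactly when $v^*$ is not compatible with it.

For positive weights $\mu$ on $V$, write $\mu(S)=\sum_{v\in S}\mu(v)$ and $\overline S=V\setminus S$. A \emph{median} is a vertex minimizing $\Phi(x)=\sum_{v\in V}\mu(v)d(x,v)$.

\begin{lemma}[\cite{EKS16}]\label{lem:median}
If $q$ is a median, then $\mu(N(q,u))\le\mu(V)/2$ for every neighbor $u$ of $q$. In particular, $\mu(v)\le\mu(V)/2$ for every $v\ne q$.
\end{lemma}
\begin{proof}
Let $S=N(q,u)$. Moving from $q$ to $u$ lowers the distance to each vertex of $S$ by $\omega(q,u)$, and raises every other distance by at most $\omega(q,u)$. Hence $0\le\Phi(u)-\Phi(q)\le\omega(q,u)\,(\mu(\overline S)-\mu(S))$. For the second claim, every $v\neq q$ lies in some $N(q,u)$.
\end{proof}

Fix a parameter $\Gamma>1$ and put $c=\frac12(1+\Gamma^{-1})$. Then $\frac12<c<1$, and $\Gamma^{-1}\le c^2$ by the AM--GM inequality. To \emph{update} the weights with a reply is to divide by $\Gamma$ the weight of each vertex not compatible with it. If the compatible set $S$ has $\mu(S)\le\mu(V)/2$, then the new total weight is
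\begin{equation}\label{eq:update}
\mu(S)+\Gamma^{-1}\mu(\overline S)\le c\,\mu(V).
\end{equation}

\section{Vertex Searching}

Algorithm~\ref{alg:counter} asks a prescribed number $T$ of queries. Ties between medians may be broken in any way.

\begin{center}
\begin{minipage}{.8\linewidth}
\begin{algorithm}[H]
\SetAlgoRefName{COUNTER}
\caption{Search with parameters $\Gamma$ and $T$.}\label{alg:counter}
$\mu(v)\gets1$ for all $v\in V$;\quad $q\gets$ a median;\quad $k\gets0$\;
\For{$T$ rounds}{
  query $q$\;
  \uIf{the reply is a yes-answer}{$k\gets k+1$\;}
  \uElseIf{$k>0$}{$k\gets k-1$\Comment*[r]{cancel one yes-answer}}
  \Else{update $\mu$ with the reply;\quad $q\gets$ a median\;}
}
\Return $q$
\end{algorithm}
\end{minipage}
\end{center}

\subsection{Analysis of the Strategy}

Both theorems follow from a bound for a fixed number of lies. It is the bound that Theorem~3.1 of~\cite{DTUW19} gives for the strategy of that paper.

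\begin{theorem}\label{th:fixed}
Let $\Gamma>1$ and $L\ge0$ be real numbers, and let
\begin{equation}\label{eq:Q}
Q=\frac{\log n+L\log\Gamma}{\log(2\Gamma/(\Gamma+1))},\qquad\text{that is,}\qquad nc^{Q}=\Gamma^{-L}.
\end{equation}
If at most $L$ replies are lies, then Algorithm~\ref{alg:counter} with $T=\lfloor Q\rfloor$ returns the target.
\end{theorem}
\begin{proof}
Suppose that the returned vertex $q$ is not $v^*$. The replies consist of $m$ no-answers used for updates, $j$ pairs of a yes-answer and the no-answer that cancelled it, and $k$ yes-answers left uncancelled. Thus $T=m+2j+k$.

The queried vertex changes only when the counter is zero. So the two replies of a pair concern the same vertex, and one of them is a lie. For the same reason the $k$ leftover yes-answers concern the returned vertex, and all of them are lies. Hence at most $L-j-k$ updates used a lie, and the final weights satisfy
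\[
\mu(v^*)\ge\Gamma^{-(L-j-k)}.
\]
On the other hand, each update used a no-answer at a median, so $\mu(V)\le nc^m$ by Lemma~\ref{lem:median} and~\eqref{eq:update}. As $q$ is a median of the final weights and $v^*\ne q$, the same lemma gives $\mu(v^*)\le\frac12nc^m\le nc^{m+1}$. Therefore
\[
\Gamma^{-L}\le\Gamma^{-(j+k)}\mu(v^*)\le c^{2j+2k}\cdot nc^{m+1}\le nc^{T+1}<nc^{Q}=\Gamma^{-L},
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:linear}}\label{sec:linear}

Let $0<r<1/2$, and set $\Gamma=\frac{1-r}{r}$, $Q=\frac{\log n}{1-H(r)}$ and $L=rQ$. Then $c^{-1}=2(1-r)$, so
\[
c^{-Q}\,\Gamma^{-L}=\big(2\,r^r(1-r)^{1-r}\big)^Q=2^{(1-H(r))Q}=n,
\]
which is~\eqref{eq:Q}. By Theorem~\ref{th:fixed}, $\lfloor Q\rfloor$ queries find the target whenever at most $rQ$ replies are lies. In the linearly bounded model there are at most $r\lfloor Q\rfloor\le rQ$ lies. For $r=0$, run this strategy with a positive rate so small that $\lfloor Q\rfloor=\lfloor\log n\rfloor$.\qed

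\subsection{Proof of Theorem~\ref{th:prob}}

The case $p=0$ is covered by Theorem~\ref{th:linear}, so let $p>0$. We run the strategy above with a rate $r$ between $p$ and $1/2$. Its length is governed by the first of the following functions, and its failure probability by the second:
\[
f(x)=1-H(x),\qquad g(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
\]
One elementary inequality relates them. We include its proof and make no claim that it is new.

\begin{lemma}\label{lem:triangle}
For $p<r<1/2$ we have $\sqrt{f(r)}+\sqrt{g(r)}\ge\sqrt{f(p)}$.
\end{lemma}
\begin{proof}
Both $f$ and $g$ have second derivative $w(x)=1/(x(1-x)\ln2)$, which is positive and decreasing on $[p,1/2]$. Also $f(1/2)=f'(1/2)=0$ and $g(p)=g'(p)=0$. So for $p<x<1/2$ we have $f'(x)<0<g'(x)$ and
\[
f'(x)^2=\int_x^{1/2}2|f'|\,w\le2w(x)f(x),\qquad
g'(x)^2=\int_p^x2g'\,w\ge2w(x)g(x).
\]
These say that $|(\sqrt f)'|\le\sqrt{w/2}\le(\sqrt g)'$. Thus $\sqrt f+\sqrt g$ is nondecreasing on $[p,1/2]$, and its value at $p$ is $\sqrt{f(p)}$.
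\end{proof}

Let $Q=(\sqrt{\log n}+\sqrt{\log\delta^{-1}})^2/f(p)$. Since $f(1/2)=0<(\log n)/Q<f(p)$, there is an $r\in(p,1/2)$ with $Qf(r)=\log n$. By Lemma~\ref{lem:triangle},
\[
\sqrt{Qg(r)}\ge\sqrt{Qf(p)}-\sqrt{Qf(r)}=\sqrt{\log\delta^{-1}}.
\]
The strategy of Section~\ref{sec:linear} with rate $r$ asks $\lfloor Q\rfloor$ queries, and can fail only if the number $X$ of lies exceeds $rQ$. The variable $X$ is binomial with parameters $\lfloor Q\rfloor$ and $p$. With $z=\frac{r(1-p)}{p(1-r)}>1$, Markov's inequality for $z^X$ gives the Chernoff bound
\[
\Pr[X>rQ]\le z^{-rQ}(1-p+pz)^{\lfloor Q\rfloor}\le\Big(z^{-r}\,\frac{1-p}{1-r}\Big)^{Q}=2^{-Qg(r)}\le\delta.
\]
This proves Theorem~\ref{th:prob}.\qed

\section{Conclusions}

Heavy vertices need no special treatment once contradictory answers are cancelled before they reach the weights. The argument uses two facts about the queries: a yes-answer and a no-answer about the same vertex cannot both be true, and some vertex has the halving property of Lemma~\ref{lem:median}. We have not considered the edge queries treated in the appendix of~\cite{DTUW19}, for which such a halving query need not exist.

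Theorems~\ref{th:linear} and~\ref{th:prob} allow any strategy, whereas Theorem~3.1 of~\cite{DTUW19} is stated for the one that updates after every reply. For completeness, Appendix~\ref{app:original} gives a short proof of that statement too. Nothing above depends on it.

\begin{thebibliography}{DTUW19}

\bibitem[Ber68]{Ber68}
E.~R. Berlekamp.
Block coding for the binary symmetric channel with noiseless, delayless feedback.
In \emph{Error-Correcting Codes}, pages 61--88. Wiley, 1968.

\bibitem[BM91]{BM91}
R.~S. Boyer and J~S. Moore.
MJRTY---a fast majority vote algorithm.
In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages 105--117. Kluwer, 1991.

\bibitem[D\L{}U21]{DLU21}
D.~Dereniowski, A.~\L{}ukasiewicz, and P.~Uzna\'nski.
An efficient noisy binary search in graphs via median approximation.
In \emph{IWOCA}, 2021. arXiv:2005.00144.

\bibitem[D\L{}U25]{DLU25}
D.~Dereniowski, A.~\L{}ukasiewicz, and P.~Uzna\'nski.
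Noisy (binary) searching: simple, fast and correct.
In \emph{STACS}, article 29, 2025. arXiv:2107.05753.

\bibitem[DTUW19]{DTUW19}
D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf.
A framework for searching in graphs in the presence of errors.
In \emph{SOSA}, 2019. Theorem numbers refer to arXiv:1804.02075.

\bibitem[EK17]{EK17}
E.~Emamjomeh-Zadeh and D.~Kempe.
A general framework for robust interactive learning.
In \emph{NIPS}, 2017. arXiv:1710.05422.

\bibitem[EK18]{EK18}
E.~Emamjomeh-Zadeh and D.~Kempe.
Adaptive hierarchical clustering using ordinal queries.
In \emph{SODA}, 2018. arXiv:1708.00149.

\bibitem[EKS16]{EKS16}
E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal.
Deterministic and probabilistic binary search in graphs.
In \emph{STOC}, pages 519--532, 2016.

\bibitem[FRPU94]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM J. Comput.}, 23(5):1001--1018, 1994.

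\bibitem[OP06]{OP06}
K.~Onak and P.~Parys.
Generalization of binary search: searching in trees and forest-like partial orders.
In \emph{FOCS}, pages 379--388, 2006.

\bibitem[Pel02]{Pel02}
A.~Pelc.
Searching games with errors---fifty years of coping with liars.
\emph{Theor. Comput. Sci.}, 270:71--109, 2002.

\bibitem[RMK+80]{RMK80}
R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer.
Coping with errors in binary search procedures.
\emph{J. Comput. Syst. Sci.}, 20(3):396--404, 1980.

\end{thebibliography}

\appendix
\section{Analysis of the Original Strategy}\label{app:original}

Algorithm VERTEX of~\cite{DTUW19} starts from unit weights, queries a median in every round, and updates with every reply. Call a vertex \emph{alive} if its weight is at least $\Gamma^{-L}$, that is, if at most $L$ replies were incompatible with it. The algorithm stops as soon as at most one vertex is alive. If there are at most $L$ lies, then the target stays alive and is the vertex returned.

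\begin{theorem}[{\cite[Theorem~3.1]{DTUW19}}]\label{th:original}
Algorithm VERTEX asks at most $Q$ queries, where $Q$ is given by~\eqref{eq:Q}.
\end{theorem}

Let $q_t$ be the vertex queried in round $t$, let $\mu_t$ be the weights after that round, and write $\overline q$ for $V\setminus\{q\}$. As in~\cite{DLU25}, we bound the weight outside one vertex. In place of a decomposition into intervals, we look only at the last time the total weight was small enough.

\begin{lemma}\label{lem:original}
For every sequence of replies and every round $t\ge1$, we have $\mu_t(\overline{q_t})\le nc^t$.
\end{lemma}
\begin{proof}
Let $s\in\{0,\dots,t\}$ be the largest index with $\mu_s(V)\le nc^s$; the index $0$ qualifies. If $s=t$ we are done, so let $s<t$ and $q=q_{s+1}$. By~\eqref{eq:update} and the choice of $s$, more than half of the weight is compatible with reply $s+1$. By Lemma~\ref{lem:median}, this reply is a yes-answer and $\mu_s(q)>\mu_s(\overline q)$.

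Suppose that rounds $s+1,\dots,i$, where $s<i\le t$, all query $q$ and bring $a$ yes-answers and $b\le a$ no-answers. This holds for $i=s+1$. Then
\[
\mu_i(q)=\Gamma^{-b}\mu_s(q),\qquad \mu_i(\overline q)\le\Gamma^{-a}\mu_s(\overline q).
\]
If $a=b$, then $\mu_i(V)\le c^{2a}\mu_s(V)\le nc^i$, contrary to the choice of $s$. So $a>b$ and $\mu_i(q)>\mu_i(\overline q)$. By Lemma~\ref{lem:median}, $q$ is then the only median, so if $i<t$ the supposition holds for $i+1$ as well. By induction it holds for $i=t$. Thus $q_t=q$ and $2a\ge t-s$, whence $\mu_t(\overline q)\le c^{2a}\cdot nc^s\le nc^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:original}]
If round $t$ is played, then two vertices are alive before it, and one of them, say $v$, differs from $q_t$. Lemma~\ref{lem:original} holds for any reply in round $t$, so apply it to a reply compatible with $v$. (Virtual replies are used in a similar way in~\cite{DLU21}.) We get $nc^Q=\Gamma^{-L}\le\mu_t(v)\le nc^t$, that is, $t\le Q$.
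\end{proof}

\end{document}
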